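\documentclass[preprint,nofootinbib,12pt,aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Dynamical stability of lower-dimensional Gauss--Bonnet black holes with quintessence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linear stability of the black holes of $D\to3$ Gauss--Bonnet gravity surrounded by quintessence with $-1<\omega_q<0$. The source is modelled as a fluid of strings, and the metric, the Gauss--Bonnet scalar and the fluid are perturbed together. Each nonzero angular harmonic reduces exactly to two master equations, whose energy is a weighted sum of squares. For negative coupling $\alpha$ the scalar is a ghost. For $\alpha>0$ we find a critical temperature, in closed form, below which there are modes with arbitrarily large growth rates. The zero-temperature remnants, which are thermodynamically stable, are therefore dynamically unstable however small $\alpha$ is. For $\omega_q\geq-1/2$ we prove that no mode grows above a second explicit temperature. For $\omega_q>-1/2$ and $0<\alpha\leq\ell^2\sqrt{1+2\omega_q}/8$, where $\ell$ is the bare AdS radius, we prove that the first temperature is the exact threshold of stability.
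\end{abstract}

\maketitle

\section{Introduction}

Lovelock's theorem excludes higher-curvature corrections with second-order, purely metric field equations in three and four dimensions~\cite{Lovelock}. The Gauss--Bonnet (GB) invariant can still be made to act there if a scalar field is admitted. After the proposal of Glavan and Lin~\cite{Glavan}, well-defined limits of the higher-dimensional theory were obtained by Kaluza--Klein reduction~\cite{LuPang,Kobayashi} and by conformal regularization~\cite{Fernandes,Hennigar4}. In three dimensions they lead to the action
\begin{equation}\label{action}
S=\int d^3x\sqrt{-g}\Big[R+\frac{2}{\ell^2}+\alpha\big(4G^{ab}\partial_a\phi\,\partial_b\phi-4X\Box\phi+2X^2\big)+\mathcal L_M\Big],\qquad X=(\nabla\phi)^2 .
\end{equation}
Static, rotating and charged generalizations of the BTZ black hole~\cite{BTZ} were found in Refs.~\cite{Hennigar3,HennigarRot}.

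Alencar, Crispim, Macedo and Muniz~\cite{Alencar} recently solved this theory with an anisotropic source of Kiselev's quintessence type~\cite{Kiselev,Oliveira}. Their black holes have positive heat capacity, and their temperature vanishes at a finite radius. They concluded that evaporation ends in a stable remnant, and left the dynamical stability of the solutions as an open problem.

Earlier perturbative studies of the theory concern source-free backgrounds. Reference~\cite{Cuadros} treats probe fields on a fixed geometry. The work closest to ours is that of Suryaatmadja~\cite{Sury}, who reduced the coupled metric and scalar perturbations of vacuum black holes with $\alpha>0$ to one master equation. He showed that the bulk energy of compactly supported perturbations is positive on one branch of solutions. In higher dimensions, Lovelock black holes can be unstable at large multipoles~\cite{TakahashiSoda}, in particular when they are charged~\cite{Takahashi}, and such instabilities are tied to a loss of hyperbolicity~\cite{Reall}. To our knowledge, the coupled problem for the three-dimensional theory with matter has not been solved.

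Here we solve it for the black holes of Ref.~\cite{Alencar}. Let $r_h$ be the horizon radius, $r_0$ the radius of the remnant, and $\omega_q\in(-1,0)$ the state parameter. We measure the temperature $T$ by
\begin{equation}\label{tau}
\tau=\frac{2\pi\ell^2T}{r_h}=1-\Big(\frac{r_0}{r_h}\Big)^{2(1+\omega_q)} .
\end{equation}
We show that the scalar is a ghost for $\alpha<0$, and that for every $\alpha>0$ the black hole is unstable when
\begin{equation}\label{tauc}
\tau<\tau_c\equiv\frac{4(1+\omega_q)}{5+2\omega_q+\sqrt{(5+2\omega_q)^2+96(1+\omega_q)\alpha/\ell^2}} .
\end{equation}
For $\omega_q>-1/2$ and $0<\alpha\leq\ell^2\sqrt{1+2\omega_q}/8$ we prove the converse: no mode grows when $\tau\geq\tau_c$. The full statement is given at the end of Sec.~\ref{sec:stab}. We borrow the use of master variables and of the $S$-deformation from Kodama and Ishibashi~\cite{KI}, and the use of trial functions at large multipoles from Ref.~\cite{TakahashiSoda}.

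The paper has the following structure. Section~\ref{sec:bg} gives the source a Lagrangian and reviews the solution. Section~\ref{sec:pert} derives the master equations, Sec.~\ref{sec:stab} determines the stable and unstable black holes, and Sec.~\ref{sec:concl} contains our conclusions.

\section{BTZ with a dynamical quintessence source}\label{sec:bg}

\subsection{Revisiting the solution}

Kiselev's stress tensor is specified only on the background, and it is not that of a perfect fluid~\cite{Visser}. To perturb it we need a matter model. We use a fluid of strings~\cite{Ivanov,Schubring}, whose worldsheets are the level sets of an angle-valued field $\psi$:
\begin{equation}\label{matter}
\mathcal L_M=-2\rho(n),\qquad n=|\nabla\psi|,\qquad \rho(n)=-\omega_q\,q\,n^{2(1+\omega_q)},\qquad q>0 .
\end{equation}
This is the scalar dual of the three-dimensional power-Maxwell field; for the four-dimensional analogue see Ref.~\cite{Dariescu}. With $e_a=\nabla_a\psi/n$, its stress tensor is
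\begin{equation}
T_{ab}=-\rho\,g_{ab}+(\rho+p)e_ae_b,\qquad p=n\frac{d\rho}{dn}-\rho=c\rho,\qquad c\equiv1+2\omega_q .
\end{equation}
Throughout we take $-1<\omega_q<0$, that is, $|c|<1$. Then $\rho$ and $\rho+p$ are positive and the black holes are asymptotically AdS.

We use the compact form of the field equations given in Eqs.~(3)--(5) of Ref.~\cite{Sury}, with the source added. Define
\begin{equation}
A=1+2\alpha X,\qquad M_{ab}=\nabla_a\nabla_b\phi+\nabla_a\phi\nabla_b\phi-Xg_{ab},
\end{equation}
and let $Q=M^2-(\tr M)M+\frac12[(\tr M)^2-\tr M^2]\,\mathbf 1$ be the cofactor matrix of $M^a{}_b$. Then
\begin{gather}
E^a{}_b\equiv A\,G^a{}_b-(\ell^{-2}+\alpha X^2)\delta^a_b+4\alpha Q^a{}_b-T^a{}_b=0,\label{Eeq}\\
\mathcal S\equiv(G^{ab}-Xg^{ab})M_{ab}-2\tr Q=0,\qquad \nabla_a\Big(\frac{d\rho}{dn}\,e^a\Big)=0,\label{Seq}
\end{gather}
where $\delta S/\delta\phi=-8\alpha\sqrt{-g}\,\mathcal S$. The Bianchi identity states that $\nabla_aE^a{}_b=0$ whenever Eqs.~\eqref{Seq} hold.

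Consider
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\theta^2,\qquad \phi=\ln r,\qquad \psi=\theta .
\end{equation}
Here $n=1/r$ and $X=f/r^2$. With $m=rX'/2$, the mixed components are
\begin{equation}
M=\operatorname{diag}(m,m,0),\qquad Q=\operatorname{diag}(0,0,m^2),\qquad G=\operatorname{diag}(m+X,\,m+X,\,f''/2).
\end{equation}
Equations~\eqref{Seq} are satisfied identically. The $tt$ and $rr$ equations both read
\begin{equation}\label{bgeq}
A(m+X)-\ell^{-2}-\alpha X^2+\rho=0,
\end{equation}
or $[r^2(X+\alpha X^2-\ell^{-2})]'=-2r\rho$, and the $\theta\theta$ equation follows from the Bianchi identity. We recover the solution of Ref.~\cite{Alencar},
\begin{equation}\label{sol}
f=\frac{r^2}{2\alpha}(A-1),\qquad A=\sqrt{1+\frac{4\alpha}{r^2}\Big(\frac{r^2}{\ell^2}-C_1-q\,r^{-2\omega_q}\Big)} .
\end{equation}

The perturbations are governed by $A$ and by
\begin{equation}\label{Bdef}
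B\equiv r^2Am=C_1+(1+\omega_q)q\,r^{-2\omega_q},\qquad B'=r(\rho+p),\qquad A'=\frac{4\alpha m}{r}=\frac{4\alpha B}{r^3A}.
\end{equation}
Let $r_h$ be the largest zero of $f$, and let a subscript $h$ denote values there. Equation~\eqref{bgeq} gives $f'_h/2r_h=\ell^{-2}-\rho_h$. This is Eq.~\eqref{tau}, with $T=f_h'/4\pi$ and $r_0^{2(1+\omega_q)}=-\omega_qq\ell^2$.\footnote{Reference~\cite{Alencar} divides $T$ by $\sqrt{1+4\alpha/\ell^2}$. Our results depend only on the last expression in Eq.~\eqref{tau}, so this normalization plays no role.}

We have $0\leq\tau<1$, $A_h=1$ and $B_h=r_h^2\tau/\ell^2$. Since $B'>0$, the function $B$ is positive outside the horizon. Hence $A$ runs monotonically from $1$ to $\sqrt{1+4\alpha/\ell^2}$, and the exterior is regular for all $\alpha>-\ell^2/4$. This includes positive $\alpha$, which was not considered in Ref.~\cite{Alencar}.

\subsection{Characteristic speeds}\label{sec:char}

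Introduce
\begin{equation}\label{defs}
\beta=\frac{rA'}{A},\qquad y=\frac{rB'}{B},\qquad c_1=-\frac{rB''}{B'}=c,\qquad c_2=-\frac{rA''}{A'}=3+\beta-y,\qquad v=c_2+2\beta .
\end{equation}
To interpret $v$, eliminate $G^{ab}$ from the scalar equation by means of Eq.~\eqref{Eeq}. Using $Q^{ab}M_{ab}=3\det M$, we obtain
\begin{equation}
\big[T^{ab}+(\ell^{-2}-X-\alpha X^2)g^{ab}\big]M_{ab}-12\alpha\det M-2A\tr Q=0 .
\end{equation}
The only second derivatives left are those of $\phi$. Differentiating with respect to $M_{ab}$ and using Eq.~\eqref{bgeq} gives the principal symbol, whose mixed components are
\begin{equation}\label{symbol}
-Am\,\operatorname{diag}(1,1,v).
\end{equation}
Thus $v$ is the squared angular speed of the scalar. This holds for any minimally coupled matter that produces the same background and whose stress tensor contains no second derivatives.

At the horizon, $\beta_h=4\alpha\tau/\ell^2$ and $y_h=(1+c)(1-\tau)/\tau$, so that
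\begin{equation}\label{horvals}
\tau v_h=\frac{12\alpha}{\ell^2}\tau^2+(4+c)\tau-(1+c),\qquad
\tau c_{2,h}=\frac{4\alpha}{\ell^2}\tau^2+(4+c)\tau-(1+c).
\end{equation}
For $\alpha>0$, we have $v_h\geq0$ exactly when $\tau\geq\tau_c$. Likewise $c_{2,h}\geq0$ exactly when
\begin{equation}\label{taup}
\tau\geq\tau_+\equiv\frac{4(1+\omega_q)}{5+2\omega_q+\sqrt{(5+2\omega_q)^2+32(1+\omega_q)\alpha/\ell^2}} .
\end{equation}
Note that $0<\tau_c<\tau_+<(1+c)/(4+c)$. For the remnant, $v\to-\infty$ as $r\to r_h$, for either sign of $\alpha$.

The definitions imply $ry'=y(1-c-y)$ and $r\beta'=\beta(y-2-2\beta)$. From these,
\begin{gather}
rv'=(3-v)(2+c-v)+3\beta(6+c-3v)+12\beta^2,\label{vflow}\\
rc_2'=6+3c+(6+c)\beta\qquad\text{wherever }c_2=0.\label{cflow}
\end{gather}

\section{Coupled perturbations}\label{sec:pert}

\subsection{Linearized field equations}

Take perturbations proportional to $e^{ik\theta}$, with integer $k\neq0$, and let $\mu,\nu$ run over $(t,r)$. The $\theta$ component of a diffeomorphism removes $\delta\psi$, and the other two components remove $\delta g_{\mu\theta}$. This fixes the gauge completely and leaves
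\begin{equation}
\begin{gathered}
ds^2=-f(1+H_0)dt^2+2H_1\,dt\,dr+\frac{1+H_2}{f}dr^2+N^2d\theta^2,\\
N=r(1+\eta),\qquad \phi=\ln r+\chi,\qquad \psi=\theta .
\end{gathered}
\end{equation}
We write $h_{\mu\nu}=\delta g_{\mu\nu}$, $h=H_0+H_2$ and $\sigma=\eta-\chi$. Bars refer to the two-dimensional metric $g_{\mu\nu}$, and dots and primes denote $\partial_t$ and $\partial_r$.

The surfaces of constant $\theta$ have unit normal $e^a$ and extrinsic curvature $K_{\mu\nu}=ikh_{\mu\nu}/2r$. To first order, the Gauss--Codazzi decomposition gives
\begin{equation}
NG^\mu{}_\nu=\bar\Box N\,\delta^\mu_\nu-\bar\nabla^\mu\bar\nabla_\nu N+\partial_\theta(K\delta^\mu_\nu-K^\mu{}_\nu),\qquad
G_{e\mu}=\bar\nabla_\nu K^\nu{}_\mu-\partial_\mu K .
\end{equation}
To the same order,
\begin{equation}
\begin{gathered}
M^\mu{}_\nu=e^{-\phi}\bar\nabla^\mu\bar\nabla_\nu e^\phi-X\delta^\mu_\nu,\qquad
M_{e\mu}=\frac{ik}{r}\Big(\partial_\mu\chi-\frac{h^r{}_\mu}{2r}\Big),\qquad
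M_{ee}=\frac{f\sigma'}{r}-\frac{k^2\chi}{r^2},\\
Q^\mu{}_\nu=mM_{ee}\,\delta^\mu_\nu,\qquad Q_{e\mu}=-mM_{e\mu}.
\end{gathered}
\end{equation}

Since $n=1/N$, the fluid equation is $\partial_\theta(\sqrt{-\bar g}\,d\rho/dn)=0$, or
\begin{equation}\label{fluid}
h=2c\eta .
\end{equation}
The variation of the scalar equation is
\begin{equation}
\delta\mathcal S=m\,\delta\big(G^\mu{}_\mu-e^{-\phi}\bar\Box e^\phi\big)+(f''/2-X-4m)M_{ee}.
\end{equation}
Using $f''/2-X-4m=rm'-m=-c_2m$, this becomes
\begin{equation}\label{scalar}
\frac{\delta\mathcal S}{m}=-\frac{\ddot\sigma}{f}+\frac{(r^2A'f\sigma')'}{r^2A'}+\frac{k^2}{r^2}\Big(c_2\chi-\frac h2\Big).
\end{equation}

For the metric equations we introduce two quantities that vanish on the background:
\begin{align}
U&=f(N)-(\bar\nabla N)^2=rf'\eta+fH_2-2f(r\eta)',\label{U}\\
Z^\mu{}_\nu&=\bar\nabla^\mu\bar\nabla_\nu N-\tfrac12f'(N)\delta^\mu_\nu .
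\end{align}
Differentiating the first definition gives $Z^r{}_\mu=-\frac12\partial_\mu U$. The remaining component is
\begin{equation}
Z^t{}_t=-\frac{r\ddot\eta}{f}+\dot H_1+\frac f2H_0'+\frac{f'}{2}\big[(r\eta)'-H_2\big]-\frac{rf''}{2}\eta .
\end{equation}

Now $E^\mu{}_\nu=A\,\delta G^\mu{}_\nu+[2\alpha m(\delta X+2M_{ee})-(\rho+p)\eta]\delta^\mu_\nu$, where
\begin{equation}
\delta X+2M_{ee}=rX'\eta-\frac{U+2k^2\chi}{r^2}.
\end{equation}
The explicit multiples of $\eta$ cancel by the radial derivative of Eq.~\eqref{bgeq}, and we are left with
\begin{align}
E^t{}_t&=-\frac1{2r}\Big[(AU)'+k^2\Big(\frac{AH_2}{r}+2A'\chi\Big)\Big],\qquad
E^r{}_t=\frac{A}{2r}\Big(\dot U+\frac{k^2fH_1}{r}\Big),\label{Ett}\\
E^r{}_r&=\frac Ar\Big(Z^t{}_t-\frac{k^2H_0}{2r}\Big)-\frac{A'}{2r}(U+2k^2\chi).\label{Err}
\end{align}
Finally, $E_{e\mu}=AG_{e\mu}-4\alpha mM_{e\mu}=\frac{ik}{2}P_\mu$, with
\begin{align}
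P_t&=\Big(\frac{AfH_1}{r}\Big)'-\frac{A\dot H_2}{r}-2A'\dot\chi,\\
P_r&=-\frac{A\dot H_1}{rf}+\frac{A'H_2}{r}-A\Big(\frac{H_0}{r}\Big)'+\frac{Af'}{2rf}(H_2-H_0)-2A'\chi' .
\end{align}
The component $E_{ee}$ will follow from the Bianchi identity.

\subsection{Master equations}

Define
\begin{equation}
W=-\frac{AU}{k^2},\qquad \Phi=W-2A\eta,\qquad \Pi=\Phi'+2A'\sigma,\qquad \D=k^2A+B>0 .
\end{equation}
The equations $E^t{}_t=E^r{}_t=0$ and Eq.~\eqref{fluid} are solved by
\begin{equation}\label{recon}
H_1=\frac{r\dot W}{Af},\qquad H_2=\frac rA(W'-2A'\chi)=2r\eta'+\frac{r\Pi}{A},\qquad H_0=2c\eta-H_2,
\end{equation}
and $P_t$ then vanishes identically. Equation~\eqref{U} becomes $AU=2B\eta+rf\Pi$, that is,
\begin{equation}\label{eta}
2\D\eta=-k^2\Phi-rf\Pi .
\end{equation}
The whole perturbation is therefore determined by $\Phi$ and $\sigma$.

In the combination $\mathcal R=2E^r{}_r+fP_r$ the term $H_0'$ cancels:
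\begin{align}
\mathcal R={}&-\frac{2A\ddot\eta}{f}+\frac{A\dot H_1}{r}+Af'\eta'-\frac{2A}{r}(r^2m)'\eta+\Big(\frac{fA'}{r}-\frac{Af'}{2r}\Big)H_2-\frac{\D}{r^2}H_0\nonumber\\
&-\frac{A'}{r}(U+2k^2\chi)-2fA'\chi'\nonumber\\
={}&\frac{\ddot\Phi}{f}+\frac{2\D}{r}\Big[\eta'-\Big(\frac{\D'}{\D}+\frac cr\Big)\eta\Big]+\frac{k^2-f}{r}\Pi+2fA'\sigma'+\frac{2k^2A'}{r}\sigma .\label{R}
\end{align}
The second form follows from Eq.~\eqref{recon}.

The system becomes symmetric in the variables
\begin{equation}
\xi_1=\frac{\Phi}{2\D},\qquad \xi_2=\xi_1+\frac{\sigma}{k^2},
\end{equation}
to which we attach the weights $b_1=B'$ and $b_2=k^2A'$. These obey $b_1+b_2=\D'$ and $rb_i'=-c_ib_i$. With
\begin{equation}
\Xi=b_1\xi_1+b_2\xi_2=\D'\xi_1+A'\sigma,\qquad \pi_i=\xi_i'+\frac{\Xi}{\D},
\end{equation}
we have
\begin{equation}\label{dict}
\Pi=2\D\pi_1,\qquad \eta=-k^2\xi_1-rf\pi_1,\qquad \chi=-k^2\xi_2-rf\pi_1,\qquad \sigma'=k^2(\pi_2-\pi_1).
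\end{equation}
Substitution in Eqs.~\eqref{R} and \eqref{scalar} gives $\mathcal R=2\D\mathcal M_1$ and $\delta\mathcal S=k^2m(\mathcal M_1-\mathcal M_2)$, where
\begin{equation}\label{master}
\mathcal M_i=\frac{\ddot\xi_i}{f}-\frac{(r^2fb_i\pi_i)'}{r^2b_i}+\frac{k^2c_i}{r^2}\xi_i+\frac1\D\Big(f\sum_jb_j\pi_j+\frac{2k^2}{r}\Xi\Big).
\end{equation}
The master equations are $\mathcal M_1=\mathcal M_2=0$.

Conversely, let $\xi_i$ solve the master equations, and define the perturbation by Eqs.~\eqref{recon} and \eqref{dict}. Then Eqs.~\eqref{Seq} hold to first order, and $E^t{}_t=E^r{}_t=P_t=0$. If $\varepsilon=E^r{}_r$, the condition $\mathcal R=0$ gives $E_{er}=-ik\varepsilon/f$. The $\theta$ component of $\nabla_aE^a{}_b=0$ then gives $E_{ee}=(r^2\varepsilon)'/r$, and the $r$ component becomes
\begin{equation}
0=\varepsilon'+\Big(\frac1r+\frac{f'}{2f}+\frac{k^2}{rf}\Big)\varepsilon-\frac{E_{ee}}{r}=\frac{\D}{rfA}\,\varepsilon .
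\end{equation}
Hence $\varepsilon=0$, and the master equations are equivalent to the full linearized system.

They are the Euler--Lagrange equations of $L=\|\dot\xi\|^2-V[\xi]$, where
\begin{align}
\|\xi\|^2&=\int_{r_h}^\infty\frac{r^2}{f}\sum_ib_i|\xi_i|^2\,dr,\label{norm}\\
V[\xi]&=\int_{r_h}^\infty\Big[r^2f\sum_ib_i|\pi_i|^2+k^2\sum_ic_ib_i|\xi_i|^2+\frac{2k^2r}{\D}|\Xi|^2\Big]dr .\label{V}
\end{align}
The GB scalar thus enters exactly as a second fluid would, with $k^2A'$ in place of $B'$. The derivation never used the constancy of $c$. It holds for any $\rho(n)$ with $\rho+p>0$, taking $c=dp/d\rho$ and $B=r^2Am$. As a check, setting $B'=0$ reproduces Eqs.~(35)--(37) of Ref.~\cite{Sury} in the limit of a time-independent scalar.

\subsection{Circular modes}\label{sec:circ}

For $k=0$ the perturbations split according to their parity under $\theta\to-\theta$, $\psi\to-\psi$.

In the even sector we choose $\eta=H_1=0$. Equations~\eqref{Ett} and \eqref{Err} no longer contain $\chi$. They give $AfH_2=\text{const}$, which is a shift of $C_1$, and they fix $H_0$ up to a redefinition of $t$. The scalar decouples from the metric and obeys Eq.~\eqref{scalar} with $k=0$ and $\sigma=-\chi$. Its quadratic action is
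\begin{equation}\label{ghost}
S_2=-4\alpha\int r\chi\,\delta\mathcal S\,dt\,dr\,d\theta=\int r^2A'\Big(\frac{\dot\chi^2}{f}-f\chi'^2\Big)dt\,dr\,d\theta .
\end{equation}
By Eq.~\eqref{Bdef}, $A'$ has the sign of $\alpha$. For $\alpha<0$ the scalar is therefore a ghost throughout the exterior. Correspondingly, $b_1$ and $b_2$ have opposite signs for every $k\neq0$.

In the odd sector we set $\delta\psi=0$ and replace $d\theta$ by $d\theta+\mathcal A_\mu dx^\mu$ in the metric. With $F=d\mathcal A$, the frame components are
\begin{equation}
G_{e\mu}=\frac{\bar\nabla^\nu(r^3F_{\mu\nu})}{2r^2},\qquad M_{e\mu}=\tfrac12F_{\nu\mu}\bar\nabla^\nu r,\qquad T_{e\mu}=-B'\mathcal A_\mu .
\end{equation}
The field equation is $\bar\nabla^\nu(Ar^3F_{\nu\mu})=2r^2B'\mathcal A_\mu$. In terms of $\Psi=Ar^3F_{tr}$ it gives
\begin{equation}\label{odd}
\mathcal A_t=-\frac{f\Psi'}{2r^2B'},\qquad \mathcal A_r=-\frac{\dot\Psi}{2r^2B'f},\qquad
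\frac{\ddot\Psi}{r^2B'f}-\Big(\frac{f\Psi'}{r^2B'}\Big)'+\frac{2\Psi}{Ar^3}=0 .
\end{equation}

\section{Dynamical stability}\label{sec:stab}

In this section $\alpha>0$, so that $b_1$ and $b_2$ are positive outside the horizon.

\subsection{Boundary conditions and the energy criterion}\label{sec:crit}

A growing mode is a solution proportional to $e^{st}$, with $\operatorname{Re}s>0$, that is smooth on the future horizon and leaves the boundary data unchanged. For $\tau=0$ we require finite norm in place of smoothness. For $k\neq0$ the conditions at infinity are
\begin{equation}\label{bc}
\eta\to0,\qquad\sigma\to0 .
\end{equation}
For $k=0$ they are $\sigma\to0$ and $\mathcal A_t\to0$. We call the black hole stable if it has no growing mode.

At large $r$,
\begin{equation}\label{falloff}
f\sim r^2,\qquad \D\sim r^{1-c},\qquad B'\sim r^{-c},\qquad A'\sim r^{-2-c},
\end{equation}
and $c_2$ is bounded. These falloffs rely on $q>0$; for the different boundary problem that arises in vacuum, see Ref.~\cite{Sury}. Setting $J=r^2fA'\sigma'$, Eqs.~\eqref{eta} and \eqref{scalar} read
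\begin{equation}\label{firstorder}
\Phi'=-\frac{2\D\eta+k^2\Phi}{rf}-2A'\sigma,\qquad
J'=r^2A'\Big[\frac{s^2\sigma}{f}+\frac{k^2}{r^2}(c\eta-c_2\chi)\Big].
\end{equation}
All coefficients are $O(r^{-2-c})$, which is integrable. Conditions~\eqref{bc} therefore make $\Phi$ and $J$ bounded. It follows that $r\Xi$ is bounded, and that $\xi_1$, $\xi_2$ and $rf\pi_1$ tend to zero. Equation~\eqref{R} gives $r\eta'\to0$, and Eq.~\eqref{recon} gives $H_0,H_1,H_2\to0$. So Eq.~\eqref{bc} does fix the boundary metric and the boundary values of $\phi$ and $\psi$.

Multiply Eq.~\eqref{master} by $r^2b_i\xi_i^*$, sum over $i$ and integrate. The boundary term is
\begin{equation}
r^2f\sum_ib_i\xi_i^*\pi_i=r^2f\pi_1\Xi^*+J\xi_2^* .
\end{equation}
It vanishes at infinity by the estimates just given. For $\tau>0$ it also vanishes at the horizon, where $\xi_i=O(e^{sr_*})$ with $dr_*=dr/f$. We obtain
\begin{equation}\label{identity}
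s^2\|\xi\|^2+V[\xi]=0 .
\end{equation}
Thus \emph{if $V\geq0$, there is no growing mode with this $k$}.

Conversely, \emph{if $V<0$ on some compactly supported $\xi$, there is a growing mode with $s^2\geq-V[\xi]/\|\xi\|^2$}. To see this, write $V=V_++V_c$, where $V_c$ is the term containing $c_i$. We minimize $V/\|\xi\|^2$ over real fields for which $\|\xi\|^2+V_+$ is finite and $\sigma(\infty)=0$.

By Eq.~\eqref{falloff}, the functions $1/(r^2fb_2)$ and $\D^2/(r^2fb_1)$ are integrable at infinity, and $b_2/b_1$ is bounded there. Recall that $\sigma'=k^2(\pi_2-\pi_1)$ and $\Phi'=2\D\pi_1-2A'\sigma$. The Cauchy--Schwarz inequality then shows that $\sigma$ and $\Phi$ have limits at infinity, and that at large $r$ they are bounded by a constant times $(\|\xi\|^2+V_+)^{1/2}$. On sets where this quantity is bounded, the contribution of $r>R$ to $\|\xi\|^2$ is therefore uniformly $O(R^{c-1}+R^{-1-c})$.

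Relative to the norm, $V_c$ has the potentials $k^2fc_i/r^2$. These are bounded and vanish at the horizon, also when $\tau=0$. Together with Rellich's theorem on compact intervals, this makes $V_c$ weakly continuous, while $V_+$ is weakly lower semicontinuous. A negative infimum $-s^2$ is therefore attained, and the minimizer solves the master equations with time dependence $e^{st}$.

It remains to check the boundary conditions. A variation equal to $\xi_1=\xi_2=1/\D$ at large $r$ is admissible, and it yields $(r^2f\D'\pi_1+J)/\D\to0$. Since $r\D'/\D\to1-c>0$, we get $|\eta|\leq\text{const}\,(1+|J|/\D)$. By Eq.~\eqref{firstorder} and Gr\"onwall's inequality, $J$ is bounded. Hence $rf\pi_1\to0$ and $\eta\to0$, as required.

For $\tau>0$ the horizon is a regular singular point with exponents $\pm s/f_h'$, and finiteness of the norm selects $\xi_i=e^{sr_*}\times\text{(analytic)}$. Equations~\eqref{eta} and \eqref{R}, evaluated on the horizon, give $H_2-H_1=c\eta$. This is the condition for the metric perturbation to be smooth in ingoing coordinates, and the converse is proved.

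The circular modes never grow when $c\geq0$. Their equations have positive energies, so only the boundary terms $J\sigma^*$ and $\mathcal A_t\Psi^*$ need to be checked. Both vanish at the horizon as before. The first vanishes at infinity by Eq.~\eqref{firstorder} with $k=0$. For the second, $\mathcal A_t\to0$ implies $\Psi=o(r^{1-c})$. Equation~\eqref{odd} then gives $\mathcal A_t=o(r^{-1-c})$, so that $\mathcal A_t\Psi^*=o(r^{-2c})$.

\subsection{Instability of the remnants}

Let $u(r)$ be a fixed real function of compact support, and let $|k|\to\infty$. Then $b_2/\D\to A'/A$, and Eqs.~\eqref{norm} and \eqref{V} give
\begin{align}
\xi=(0,u):&\qquad \frac{V}{\|\xi\|^2}=k^2\,\frac{\int A'\,v\,u^2\,dr}{\int r^2A'u^2f^{-1}dr}+O(1),\label{trial2}\\
\xi=(u,0):&\qquad \frac{V}{\|\xi\|^2}=k^2\,\frac{c\int B'u^2\,dr}{\int r^2B'u^2f^{-1}dr}+O(1).\label{trial1}
\end{align}
The first line reproduces the speed found in Eq.~\eqref{symbol}.

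If $\tau<\tau_c$, then $v<0$ near the horizon, and we can place the support of $u$ there. By the criterion above, every sufficiently large $|k|$ has a growing mode, with $s\geq\text{const}\,|k|$. The growth rates are unbounded, so the linearized evolution is ill posed in the sense of Hadamard. This covers the remnant, $\tau=0$.

If $\omega_q<-1/2$, then $c<0$, and Eq.~\eqref{trial1} leads to the same conclusion at every temperature. This second instability belongs to the fluid.

\subsection{Stable black holes and the exact threshold}

Suppose that $c\geq0$ and $\tau\geq\tau_+$. Then $c_{2,h}\geq0$. By Eq.~\eqref{cflow}, $c_2$ can cross zero only upwards, so $c_2\geq0$ throughout the exterior. Every term in Eq.~\eqref{V} is then non-negative, and the black hole is stable.

There remains the interval $\tau_c\leq\tau<\tau_+$, in which $c_{2,h}<0\leq v_h$. We now show that $V\geq0$ there as well, for every $k$, provided that
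\begin{equation}\label{range}
c>0,\qquad 0<\alpha\leq\frac{\sqrt c}{8}\,\ell^2 .
\end{equation}
It is enough to consider real $\xi_i$. Set $x=r/r_h-1$.

We begin with bounds on the background. Since $\tau<2/5$, we have $\beta_h<\sqrt c/5$ and $3<y_h\leq3+3\beta_h<18/5$. The function $B$ is increasing and concave, so $B_h\leq B\leq B_h(1+y_hx)$. Using $A\geq1$,
\begin{equation}\label{betabound}
\beta=\frac{4\alpha B}{r^2A^2}\leq\beta_h\frac{1+y_hx}{(1+x)^2}\leq\frac{\beta_h\,y_h^2}{4(y_h-1)}\leq\frac{\sqrt c}{4}\equiv\beta_* .
\end{equation}
For $v\leq2$, Eq.~\eqref{vflow} gives $rv'\geq(3-v)(2-v)$. Comparison with the solution of the corresponding equality yields
\begin{equation}\label{vbound}
v\geq\frac{6x}{1+3x}.
\end{equation}
Hence $c_2=v-2\beta>0$ for $x\geq1/3$, and the integrand of $V$ is non-negative there.

On $0\leq x\leq1/3$ we have $B\leq11B_h/5$ and $rB'\leq24B_h/5$, so that
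\begin{equation}\label{Bhat}
\hat B\equiv B+\frac{2rB'}{c}\leq\frac{12B_h}{c}.
\end{equation}
Moreover, $1\leq A<5/4$ and $(A^2)'=8\alpha B/r^3$, which give
\begin{equation}\label{fbound}
f=\frac{4r^2}{A+1}\int_{r_h}^r\frac{B}{r^3}\,dr\geq\frac{4B_hx}{A+1},\qquad
\frac{2-1/A}{f}\leq\frac{3}{4B_hx}.
\end{equation}

Next we deform $V$. Let $w(r)\geq0$ vanish at $x=0$ and $x=1/3$. On this interval we may add to the integrand the total derivative
\begin{equation}
(rb_2w\,\xi_2^2)'=b_2\big[(rw)'-c_2w\big]\xi_2^2+2rb_2w\,\xi_2\Big(\pi_2-\frac\Xi\D\Big).
\end{equation}
Completing the square in $\pi_2$ gives
\begin{equation}
r^2fb_2\pi_2^2+2rb_2w\,\xi_2\pi_2\geq-\frac{w^2}{f}\,b_2\xi_2^2 .
\end{equation}
Writing $b_1\xi_1=\Xi-b_2\xi_2$ and minimizing over $\Xi$, we also find
\begin{equation}
k^2cb_1\xi_1^2+\frac{2k^2r}{\D}\Xi^2-\frac{2rb_2w}{\D}\xi_2\Xi\geq\beta\lambda\Big[2k^2-2w-\frac{rB'w^2}{k^2c\D}\Big]b_2\xi_2^2,
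\qquad \lambda=\frac{k^2A}{k^2A+\hat B}.
\end{equation}
The coefficient of $w^2$ obeys
\begin{equation}
\frac{\beta\lambda\,rB'}{k^2c\D}\leq\frac{\beta A}{2B}=\frac{1-1/A}{f}.
\end{equation}
We drop the non-negative term in $\pi_1^2$ and use $c_2+2\beta\lambda=v-2\beta(1-\lambda)\leq v$. The deformed integrand is then at least $\mathcal I\,b_2\xi_2^2$, with
\begin{equation}\label{I}
\mathcal I=(k^2-w)v-2\beta k^2(1-\lambda)+(rw)'-\frac{2-1/A}{f}\,w^2 .
\end{equation}

Finally we choose $w$. Let $\kappa=\min(k^2,12B_h/c)$. By Eq.~\eqref{Bhat}, $k^2(1-\lambda)\leq\kappa\leq k^2$. Take
\begin{equation}
w=2\kappa\beta_*\,\frac{x(1-3x)}{1+x},\qquad\text{so that}\qquad (rw)'=2\kappa\beta_*(1-6x).
\end{equation}
With $z=3x\in[0,1]$, we have $w\leq\kappa z(1-z)/6$ and $w^2\leq\kappa^2c\,x^2(1-z)^2/4$. Inserting Eqs.~\eqref{betabound}, \eqref{vbound} and \eqref{fbound} in Eq.~\eqref{I}, and using $12\beta_*\leq3$, we arrive at
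\begin{equation}
\frac{\mathcal I}{\kappa}\geq x\Big[\frac{6-z(1-z)}{1+z}-3-\frac94(1-z)^2\Big]=\frac{x(1-z)(3-4z+9z^2)}{4(1+z)}\geq0 .
\end{equation}
Thus $V\geq0$, and $\tau_c$ is the exact threshold in the range~\eqref{range}.

We have not optimized the constant in Eq.~\eqref{range}, but some restriction that shrinks as $c\to0$ is necessary. Take $c=0$, $\tau=\tau_c$ and $\xi=(k^2\zeta,u)$, with $\zeta$ and $u$ of compact support. Then
\begin{equation}
\lim_{k\to\infty}\frac{V}{k^4}=\int\Big[r^2fB'\zeta'^2+A'vu^2+\frac{2rB'}{A}\big(2A'\zeta u+B'\zeta^2\big)\Big]dr .
\end{equation}
Near the horizon both $f$ and $v$ are $O(x)$. For a small fixed $x_1$, let $\zeta=1$ on $\delta<x<x_1$. Cut it off in a fixed way beyond $x_1$, and logarithmically on $\delta^2<x<\delta$. Let $u$ approximate $-\epsilon/x$ on $\delta<x<x_1$ and vanish elsewhere.

The integral is then at most $(a_1\epsilon^2-a_2\epsilon)\ln(1/\delta)+O(1)$, with constants $a_1,a_2>0$. It is negative for small $\epsilon$ and sufficiently small $\delta$, so $V<0$ at some finite $k$. By continuity, at fixed $\alpha$ this instability persists for $c$ slightly above zero and $\tau$ slightly above $\tau_c$.

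In summary, the black holes~\eqref{sol} with source~\eqref{matter} and $-1<\omega_q<0$ have the following properties.
\begin{enumerate}
\item If $-\ell^2/4<\alpha<0$, the GB scalar is a ghost.
\item If $\alpha>0$ and $\tau<\tau_c$, there are modes with unbounded growth rates. This includes every remnant.
\item If $\alpha>0$ and $\omega_q<-1/2$, the same is true at every temperature.
\item If $\alpha>0$, $\omega_q\geq-1/2$ and $\tau\geq\tau_+$, the black hole is stable.
\item If $\omega_q>-1/2$ and $0<\alpha\leq\ell^2\sqrt{1+2\omega_q}/8$, the black hole is stable if and only if $\tau\geq\tau_c$.
\end{enumerate}

\section{Conclusion}\label{sec:concl}

We have reduced the linear dynamics of three-dimensional GB black holes with quintessence to explicit master equations, and used them to decide their stability. Positive heat capacity turns out not to be sufficient. In the range $\alpha<0$ adopted in Ref.~\cite{Alencar}, the scalar is a ghost. For $\alpha>0$ and $\omega_q\geq-1/2$, all black holes with $C_1\geq0$ are stable, since $C_1\geq0$ is equivalent to $\tau\geq1+\omega_q$, which exceeds $\tau_+$.

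A black hole that shrinks at fixed $q$, however, cannot approach the remnant through stable states. It is unstable at every radius below
\begin{equation}
r_c=\frac{r_0}{(1-\tau_c)^{1/(2+2\omega_q)}}\;\xrightarrow[\ \alpha\to0^+\ ]{}\;r_0\Big(\frac{5+2\omega_q}{3}\Big)^{1/(2+2\omega_q)} .
\end{equation}
This radius stays strictly above $r_0$ as $\alpha\to0^+$. In Einstein gravity, by contrast, $\xi_2$ is absent and Eq.~\eqref{V} is non-negative at every temperature when $\omega_q\geq-1/2$. The instability is therefore due to the GB scalar, and the limit $\alpha\to0$ is singular.

The stability proofs and the fluid instability for $\omega_q<-1/2$ refer to the model~\eqref{matter}, and could change if the source were given other dynamics. The negative squared speed of the scalar near a cold horizon does not depend on that choice, within the class of sources described in Sec.~\ref{sec:char}.

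One region of parameters remains open: $\tau_c\leq\tau<\tau_+$ with $\omega_q\geq-1/2$ and $\alpha>\ell^2\sqrt{1+2\omega_q}/8$. Stability there is still decided by the sign of $V$, but we have no closed formula for the threshold. Rotating solutions, and the nonlinear evolution of a black hole that approaches $r_c$, are natural subjects for further work.

\end{document}
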